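\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{pifont}
\newcommand{\app}{\ding{72}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\PP}{\mathcal P}
\newcommand{\td}{\mathrm{td}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\SNP}{\textsf{SNP}}
\newcommand{\NP}{\textsf{NP}}
\nolinenumbers
\hideLIPIcs

\title{Beyond-Planarity in Strict NP:\\ Treedepth and Shrub-Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph and a finite list of forbidden crossing configurations, can the graph be drawn so that none of them occurs and any two edges cross a bounded number of times? We prove that this problem is fixed-parameter tractable with respect to treedepth, on every surface. This settles the question for simple quasi-planar, simple fan-planar, gap-planar and min-$k$-planar graphs, and it extends the known algorithm for $k$-planarity to classes in which an edge may be crossed arbitrarily often. The main technical step is a parity certificate for the existence of a drawing that survives vertex deletion and is checked on eight vertices at a time. It places all of these classes in Strict NP, with no assumption on the graph. Finally, we obtain the same conclusion for intersection graphs of pseudosegments and for $c$-string graphs, whose recognition is tractable even with respect to shrub-depth.
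\end{abstract}

\section{Introduction}

Most graphs that one would like to draw are not planar, and much of graph drawing is about keeping their crossings under control. One way to do so is to count the crossings. Another is to allow any number of them but to forbid the configurations that make a drawing hard to read. This leads to the \emph{beyond-planar} graph classes~\cite{DLM19}. A drawing is
\begin{itemize}
\item \emph{$k$-planar} if every edge has at most $k$ crossings;
\item \emph{$k$-quasi-planar} if no $k$ edges cross pairwise;
\item \emph{fan-planar} if any two edges that cross a third one are adjacent and, when directed towards their common endpoint, cross it from the same side;
\item \emph{$k$-gap-planar} if each crossing can be charged to one of its two edges so that no edge is charged more than $k$ times;
\item \emph{min-$k$-planar} if, of any two crossing edges, one has at most $k$ crossings.
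\end{itemize}
Each condition comes with a \emph{recognition problem}, which asks whether a given graph has such a drawing.

These conditions share two features. First, they can be checked on the subdrawings induced by boundedly many vertices, possibly after coloring parts of the drawing. Second, any two edges cross a bounded number of times, either by definition or by the customary restriction to \emph{simple} drawings. We call a condition with both features a \emph{local property}; \Cref{def:local} makes this precise.

Recognition is \NP-hard already for fan-planar~\cite{Binucci15}, $1$-gap-planar~\cite{Bae18} and min-$1$-planar graphs~\cite{Okada26}. When the total number of crossings is the parameter, general frameworks give fixed-parameter algorithms for many classes at once~\cite{MR24,CH24}. Much less is known for parameters that measure the structure of the input graph. Bannister, Cabello, and Eppstein~\cite{BCE18} showed that $1$-planarity is fixed-parameter tractable with respect to treedepth. This was extended to $k$-planarity, with $k$ as an additional parameter~\cite{GKO25}, and to straight-line $1$-planar drawings~\cite{Firbas26}. In contrast, $1$-planarity is \NP-complete on graphs of pathwidth at most~$4$~\cite{GKO25}. Zehavi~\cite{Zehavi22} surveys the area.

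In all three treedepth algorithms, every edge has boundedly many crossings. They leave open whether tractability persists for the classes without such a bound. For quasi-planar, fan-planar and min-$k$-planar graphs, we are not aware of a fixed-parameter recognition algorithm even for the vertex cover number.

\smallskip
\noindent\textbf{Contributions.}\quad
We answer this question for all local properties and all surfaces. Below, $\td(G)$ is the treedepth of $G$ and $|\PP|$ is the size of the local property.

\begin{restatable}{theorem}{thmtreedepth}
\label{thm:treedepth}
There is an algorithm that, given an $n$-vertex graph $G$, a local property $\PP$ and a surface $\Sigma$ of Euler genus $g$, decides whether $G$ has a $\PP$-drawing in $\Sigma$. It runs in time $f(\td(G),|\PP|,g)\cdot n$ for a computable function $f$.
\end{restatable}

The algorithms for $k$-planarity use that $K_{3,n}$ is not $k$-planar for large $n$. This bounds the number of components that can attach to the same three vertices. No such bound is available to us; for instance, $K_{4,n}$ is fan-planar for every $n$~\cite{KU22}. We thus have to decide whether a drawing can host arbitrarily many copies of a component. For linear layouts, this is achieved by \emph{Ramsey pruning}~\cite{DFGS25}. Depian, Ganian, Greilhuber, Gr\"undel, and Wietheger~\cite{DGGGW26} recently proved a metatheorem of this kind for treedepth. It applies to \emph{Strict NP} (\SNP), that is, to problems in which one guesses relations on the vertices and then checks a condition on all tuples of a fixed length.

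It is easy to guess which edges cross, in which order and from which side. The difficulty is to check, on boundedly many vertices at a time, that the guess comes from an actual drawing. Such tests exist for simple drawings of complete graphs~\cite{Kyncl20}. Depian et al.~\cite{DFFGPR26} use one for crossing-free drawings of connected graphs of bounded vertex integrity, which lets them apply Ramsey pruning to simultaneous planarity. In our setting, the direct test fails already for treedepth~$2$. Let $K$ arise from $K_{3,3}$ by subdividing every edge $p$ times. Let $G$ be a matching with one edge for each vertex of $K$, and prescribe that two edges cross, once, exactly if they are adjacent in $K$. The prescription cannot be realized in the plane, but its restriction to any $p$ edges can.

We overcome this by guessing more than the drawing: we also guess a solution of a system of parity equations. Such systems are classical in the Hanani--Tutte theory of planarity~\cite{Tutte70,Schaefer13}, and the link between genus and intersection forms over $\F$ is also well known~\cite{Mohar89,FK19}. The usual system for the planarization of a drawing has one equation for each pair of its segments. This is unsuitable for \SNP, since being a segment is not a local condition and segments merge when a vertex is deleted. We index the system by \emph{prefixes} of edges instead. Each equation then involves at most eight vertices and is unaffected by the deletion of any others.

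\begin{restatable}{theorem}{thmsnp}
\label{thm:snp}
Given a local property $\PP$ and a surface $\Sigma$, one can compute an \SNP\ sentence that holds in a graph $G$ if and only if $G$ has a $\PP$-drawing in $\Sigma$.
\end{restatable}

Since \Cref{thm:snp} makes no assumption on $G$, it is also useful for dense graphs. A \emph{$c$-string graph} is the intersection graph of a family of curves any two of which cross at most $c$ times. For $c=1$ the curves are \emph{pseudosegments}, and recognition in the plane is \NP-complete~\cite{Kratochvil94}. Here we reach shrub-depth~\cite{GHNOO19}, the dense analogue of treedepth, which is defined through \emph{tree-models}.

\begin{restatable}{theorem}{thmstrings}
\label{thm:strings}
For every $c$ and every surface $\Sigma$ of Euler genus $g$, the $c$-string graphs in $\Sigma$ form a class in \SNP. For a computable function $f$, they can be recognized in time $f(\td(G),c,g)\cdot n$, and in time $f(d+m,c,g)\cdot n$ if a tree-model of depth $d$ with $m$ labels is given.
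\end{restatable}

Proofs of statements marked with \app\ are in the appendix.

\section{Preliminaries}
\label{sec:prelims}

We write $[t]=\{1,\dots,t\}$. All vector spaces, chains and homology groups are over $\F$.

\subparagraph{Graphs and Drawings.}
Graphs are finite, simple and non-empty. The \emph{treedepth} $\td(G)$ is the least number of levels of a rooted forest on $V(G)$ in which the ends of every edge of $G$ are an ancestor and a descendant. An $n$-vertex graph has at most $\td(G)\cdot n$ edges.

The surface $\Sigma$ is always closed and connected. Its \emph{Euler genus} is $g=\dim H_1(\Sigma)$, and $Q_\Sigma$ denotes its intersection form on $H_1(\Sigma)\cong\F^g$. Drawings in the plane are treated as drawings in the sphere.

A \emph{drawing} maps the vertices to distinct points and the edges to simple arcs that contain no vertex in their interior. Two edges share finitely many points, each a common endpoint or a proper crossing, and no three edges share a crossing. A drawing is \emph{$c$-bounded} if any two edges cross at most $c$ times. It is \emph{simple} if it is $1$-bounded and adjacent edges do not cross.

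\subparagraph{Schemes and Ribbons.}
We describe a drawing by the following data.

\begin{definition}[Scheme]
\label{def:scheme}
A \emph{$(c,q)$-scheme} $S$ on a graph $G$ consists of
\begin{enumerate}
\item a direction and a \emph{twist bit} for every edge;
\item for every vertex, a linear order of its incident edges;
\item a set of \emph{crossings} of the form $(\{e,f\},i)$, with $e\neq f$ edges and $i\in[c]$, each having a \emph{side bit} for $e$ and one for $f$;
\item for every edge $e$, a linear order of the crossings that involve $e$;
\item a color in $[q]$ for every vertex, every edge, and every pair $(\chi,e)$ in which $\chi$ is a crossing that involves $e$.
\end{enumerate}
For $W\subseteq V(G)$, the \emph{restriction} $S[W]$ is the scheme on $G[W]$ that keeps the crossings between edges of $G[W]$ and inherits all other data.
\end{definition}

The \emph{ribbon} $R(S)$ is the surface with boundary constructed as follows.
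\begin{itemize}
\item For every vertex $v$, take a round disk $D_v$. Going once around its boundary, mark the point $v$, then disjoint intervals $I_{v,e}$ for the edges $e$ at $v$ in their prescribed order, and then a point $v'$. This also orients the intervals.
\item For every edge $e$, directed from $u$ to $w$, take a \emph{band} $[0,1]\times[-1,1]$. Glue $\{0\}\times[-1,1]$ to $I_{u,e}$ increasingly. Glue $\{1\}\times[-1,1]$ to $I_{w,e}$ increasingly or decreasingly, according to the twist bit.
\item In the band of $e$, choose disjoint rectangles $J\times[-1,1]$ with $J\subset(0,1)$, one for each crossing of $e$, in the prescribed order. For a crossing of $e$ and $f$, identify its two rectangles by an affine map that exchanges the axes. The side bit for $e$ says whether $f$ passes through the band of $e$ from $-1$ to $1$ or from $1$ to $-1$, and symmetrically for $f$.
\end{itemize}
Draw each edge $e$ as the core $[0,1]\times\{0\}$ of its band, extended by two chords to the points $u\in D_u$ and $w\in D_w$. This gives a $c$-bounded drawing $\Gamma_S$ in $R(S)$, onto which $R(S)$ deformation retracts. An embedding of $R(S)$ in $\Sigma$ turns $\Gamma_S$ into a drawing in $\Sigma$. Conversely, up to isotopy, every $c$-bounded drawing in $\Sigma$ arises in this way: direct its edges arbitrarily and take a thin neighborhood.

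\begin{definition}[Local property]
\label{def:local}
A \emph{local property} $\PP$ consists of integers $c,q,p\geq1$ and a set $\mathcal A$ of $(c,q)$-schemes with vertex sets $[t]$, $t\leq p$. Its \emph{size} is $|\PP|=c+q+p$. A $(c,q)$-scheme \emph{satisfies} $\PP$ if each of its restrictions to at most $p$ vertices belongs to $\mathcal A$ after renaming the vertices. A graph has a \emph{$\PP$-drawing in $\Sigma$} if it has a scheme that satisfies $\PP$ and whose ribbon embeds in $\Sigma$.
\end{definition}

In \Cref{sec:strings}, the graph carries one more binary relation, called its \emph{annotation}. The annotation is not drawn, but it is inherited by restrictions, so that $\PP$ may refer to it. We prove \Cref{thm:snp} in this generality.

\subparagraph{A Characterization of Embeddable Ribbons.}
The next lemma is a standard consequence of the classification of surfaces; compare~\cite{Mohar89}. The ribbon need not be connected.

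\begin{lemma}[\app]
\label{lm:surface}
A ribbon $R$ embeds in $\Sigma$ if and only if there is a linear map $h\colon H_1(R)\to H_1(\Sigma)$ such that, for all $x,z\in H_1(R)$, the intersection number of $x$ and $z$ equals $Q_\Sigma(h(x),h(z))$.
\end{lemma}

\subparagraph{Strict NP.}
An \emph{\SNP\ sentence} has the form $\exists R_1\cdots\exists R_r\,\forall x_1\cdots\forall x_s\,\psi$. Here the $R_i$ are relation symbols of any arity and $\psi$ is quantifier-free. The treedepth of a relational structure is that of its Gaifman graph, in which two elements are adjacent if they occur in a common tuple. We use the following metatheorem.

\begin{theorem}[Depian, Ganian, Greilhuber, Gr\"undel, and Wietheger~\cite{DGGGW26}]
\label{thm:meta}
There is an algorithm that, given an \SNP\ sentence $\varphi$ and a relational structure $\mathfrak A$ of encoding size $|\mathfrak A|$, decides whether $\mathfrak A\models\varphi$ in time $f(|\varphi|,\td(\mathfrak A))\cdot|\mathfrak A|$ for a computable function $f$.
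\end{theorem}

\section{A Fixed-Parameter Algorithm for Treedepth}
\label{sec:treedepth}

This section proves \Cref{thm:snp,thm:treedepth}. We first assign a parity to every pair of edge prefixes and show that it depends on at most eight vertices. We then define certificates in terms of these parities. Finally, we show that a scheme with a certificate can be assembled from its restrictions to small vertex sets, which an \SNP\ sentence can guess and check.

Fix a scheme $S$ on $G$. A \emph{node} is a vertex or a crossing. A \emph{prefix} is a pair $\pi=(e,y)$, where $e$ is an edge and $y$ is a node on $e$ other than its tail. We identify $\pi$ with the subarc of $e$ in $\Gamma_S$ from the tail to $y$. Let $N$ be the set of nodes and $\Pi$ the set of prefixes.

The \emph{support} of a vertex is the vertex itself, and that of a crossing is the set of ends of its two edges. The support $\supp(\pi)$ of $\pi=(e,y)$ consists of the ends of $e$ and the support of $y$. All supports have size at most~$4$. The nodes and prefixes of $S[W]$ are those of $S$ whose support lies in $W$.

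Next, we draw a shifted copy $\Gamma'_S$ of $\Gamma_S$ in $R(S)$. For an edge $e$ from $u$ to $w$, the arc $e'$ is the line $[0,1]\times\{1/2\}$ of its band, extended by two chords to $u'$ and $w'$. For each crossing $\chi$ of $e$ and $f$, the arcs $e'$ and $f'$ cross once in the rectangle of $\chi$, in a point $\chi'$. Hence every prefix $\rho$ has a shifted copy $\rho'$. The two drawings meet in finitely many proper crossings, none of which is a node or a shifted node. We define
\[
\beta_S(\pi,\rho)=|\pi\cap\rho'| \bmod 2\qquad\text{for }\pi,\rho\in\Pi .
\]

\begin{lemma}
\label{lm:local}
The value $\beta_S(\pi,\rho)$ can be computed from the restriction of $S$ to $\supp(\pi)\cup\supp(\rho)$. In particular, $\beta_S(\pi,\rho)=\beta_{S[W]}(\pi,\rho)$ whenever $W$ contains both supports.
\end{lemma}
\begin{proof}
Let $\pi=(e,y)$ and $\rho=(f,z)$. Within a band, the core and the shifted line are parallel. Thus $\pi$ and $\rho'$ can meet only in the disk of a common end of $e$ and $f$ or, if $e\neq f$, in the rectangle of a crossing of $e$ and $f$.

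A prefix always enters the disk of its tail, and it enters the disk of its head exactly if it ends there. If both arcs enter $D_v$, they do so as chords, which cross exactly if their ends alternate on the boundary. This is determined by the order of $e$ and $f$ at $v$, their directions and their twist bits.

Now consider the rectangle of a crossing $\chi$ of $e$ and $f$. The arc $\pi$ misses the rectangle, ends in it at $\chi$, or traverses it, according to whether $y$ precedes, equals or follows $\chi$ on $e$. The analogous statement holds for $\rho'$ and $z$. Inside the rectangle both arcs are axis-parallel segments. Once these cases are known, the side bits of $\chi$ determine whether the segments meet.

All data used above belong to the restriction to $\supp(\pi)\cup\supp(\rho)$.
\end{proof}

\begin{definition}[Certificate]
\label{def:certificate}
A \emph{$\Sigma$-certificate} of $S$ consists of maps $h\colon\Pi\to H_1(\Sigma)$ and $a,b\colon N\times\Pi\to\F$ with the following property. For every prefix $\pi$ from $u$ to $y$ and every prefix $\rho$ from $v$ to $z$,
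\begin{equation}
\label{eq:certificate}
\beta_S(\pi,\rho)=Q_\Sigma\bigl(h(\pi),h(\rho)\bigr)+a(u,\rho)+a(y,\rho)+b(v,\pi)+b(z,\pi).
\end{equation}
A \emph{certified scheme} is a scheme together with a $\Sigma$-certificate.
\end{definition}

Informally, every node is tied to a base point, which closes every prefix into a loop. Then $h$ records the homology classes of these loops, while $a$ and $b$ account for the crossings on the ties. The central fact is the following.

\begin{restatable}{lemma}{lmcertificate}
\label{lm:certificate}
The ribbon $R(S)$ embeds in $\Sigma$ if and only if $S$ has a $\Sigma$-certificate.
\end{restatable}

We postpone its proof to \Cref{sec:proof} and first derive the theorems from it. By \Cref{lm:local}, restricting a certified scheme and its maps $h,a,b$ to a vertex set yields a certified scheme. We need a converse. Fix $\PP$ and $\Sigma$, and let $s=\max\{8,p\}$.

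\begin{definition}[Atlas]
An \emph{atlas} of $G$ assigns to every non-empty $W\subseteq V(G)$ with $|W|\leq s$ a certified scheme $\tau_W$ on $G[W]$ that satisfies $\PP$. Moreover, for every non-empty $W'\subseteq W$, the restriction of $\tau_W$ to $W'$ equals $\tau_{W'}$.
\end{definition}

\begin{lemma}
\label{lm:atlas}
A graph $G$ has a $\PP$-drawing in $\Sigma$ if and only if it has an atlas.
\end{lemma}
\begin{proof}
If $G$ has a $\PP$-drawing in $\Sigma$, then by \Cref{lm:certificate} it has a certified scheme that satisfies $\PP$. Its restrictions form an atlas.

Conversely, let $(\tau_W)$ be an atlas. A certified scheme is specified by items of the following kinds: a direction, a bit, a color, the presence of a crossing, the comparison of two edges at a vertex or of two crossings on an edge, and a value of $h$, $a$ or $b$. Each item refers to a set $W_0$ of at most eight vertices. All $\tau_W$ with $W\supseteq W_0$ agree on the item, since they restrict to $\tau_{W_0}$. The atlas thus defines every item for $G$.

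The comparisons define linear orders, because each order axiom involves at most eight vertices. The largest case is that of three crossings on one edge. We therefore obtain a scheme $S$ on $G$, and $S$ satisfies $\PP$ because $p\leq s$. For prefixes $\pi$ and $\rho$, equation~\eqref{eq:certificate} holds in $\tau_W$ for $W=\supp(\pi)\cup\supp(\rho)$. By \Cref{lm:local}, it also holds in $S$. Hence $S$ has a $\Sigma$-certificate, and $R(S)$ embeds in $\Sigma$ by \Cref{lm:certificate}.
\end{proof}

\thmsnp*
\begin{proof}
For $t\in[s]$, let $\mathcal T_t$ be the set of certified schemes with vertex set $[t]$ that satisfy $\PP$. This set is finite, and it is computable by \Cref{lm:local}. The sentence existentially quantifies a $t$-ary relation $R_\tau$ for every $t\in[s]$ and every $\tau\in\mathcal T_t$. Its universal part states the following for every $t\in[s]$ and all pairwise distinct $x_1,\dots,x_t$.
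\begin{enumerate}
\item Exactly one $\tau\in\mathcal T_t$ satisfies $R_\tau(x_1,\dots,x_t)$.
\item For this $\tau$, the map $i\mapsto x_i$ is an isomorphism from the graph of $\tau$ to $G[\{x_1,\dots,x_t\}]$, including the annotation.
\item For this $\tau$ and every injection $\iota\colon[t']\to[t]$ with $t'\geq1$, we have $R_{\tau_\iota}(x_{\iota(1)},\dots,x_{\iota(t')})$. Here $\tau_\iota$ is the restriction of $\tau$ to the image of $\iota$, with $\iota(j)$ renamed to $j$.
\end{enumerate}
These conditions are quantifier-free in $x_1,\dots,x_s$. The third one covers both reordering and omitting vertices. So relations that satisfy the conditions define an atlas, and every atlas defines such relations. The claim follows from \Cref{lm:atlas}.
\end{proof}

The length of this sentence is bounded by a computable function of $|\PP|$ and $g$, and $G$ has at most $\td(G)\cdot n$ edges. \Cref{thm:meta} now yields our main result.

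\thmtreedepth*

It remains to check that the classes from the introduction are given by local properties. We add two more. A drawing is \emph{$k$-fan-crossing-free} if no $k$ edges with a common endpoint cross the same edge. It is a \emph{thrackle} if it is simple and any two non-adjacent edges cross.

\begin{corollary}
\label{cor:classes}
Deciding whether a graph has a drawing of any of the following kinds in a surface of Euler genus $g$ is fixed-parameter tractable with respect to treedepth plus $k$ plus $g$: simple $k$-quasi-planar, simple fan-planar, simple $k$-fan-crossing-free, thrackle, $k$-planar, $k$-gap-planar, and min-$k$-planar. The last three may be required to be simple or not.
\end{corollary}
\begin{proof}
Simplicity is expressed by taking $c=1$ and forbidding two adjacent edges that cross. The table lists a bound $c$ on the number of crossings of two edges, and a bound $p$ on the number of vertices needed to exhibit a violation.
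\begin{center}
\begin{tabular}{llll}
drawing & $c$ & $p$ & violation\\\hline
simple $k$-quasi-planar & $1$ & $2k$ & $k$ pairwise crossing edges\\
simple fan-planar & $1$ & $6$ & an edge and two edges crossing it\\
simple $k$-fan-crossing-free & $1$ & $k+3$ & an edge crossed by a $k$-edge star\\
thrackle & $1$ & $4$ & two non-adjacent edges that do not cross\\
$k$-planar & $k$ & $2k+4$ & an edge with $k+1$ crossings\\
$k$-gap-planar & $2k$ & $2k+4$ & an edge charged $k+1$ times\\
min-$k$-planar & $k$ & $4k+4$ & two crossing edges with $k+1$ crossings each
\end{tabular}
\end{center}
In the last three rows, the bound on $c$ follows from the definition of the class. For fan-planarity, the side from which an edge is crossed is given by the side bits and the directions. For gap-planarity, we take $q=2$ and require that exactly one of $(\chi,e)$ and $(\chi,f)$ has color~$1$, for every crossing $\chi$ of $e$ and $f$. This color marks the charged edge. Now apply \Cref{thm:treedepth}.
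\end{proof}

Which complete bipartite graphs belong to these classes has been investigated by computer search~\cite{ABKS20}. Combining \Cref{lm:atlas} with Ramsey's original argument~\cite{Ramsey30} shows that, once one side is fixed, a finite search always suffices.

\begin{corollary}
Given $\PP$, $\Sigma$ and $m$, one can compute $n_0$ such that, if $K_{m,n_0}$ has a $\PP$-drawing in $\Sigma$, then so does $K_{m,n}$ for every $n$.
\end{corollary}
\begin{proof}
Take a certified scheme that satisfies $\PP$ on $K_{m,n_0}$, whose sides are $X$ and $[n_0]$. For each $t\leq s$, color every $t$-subset $Y\subseteq[n_0]$ by the restriction to $X\cup Y$, with $Y$ renamed increasingly to $[t]$. The number of colors is bounded by a computable function of $\PP$, $\Sigma$ and $m$. By Ramsey's theorem, for a computable $n_0$ there is an $s$-subset of $[n_0]$ on which each of these colorings is constant. Let $\sigma_t$ be the constant color for $t$. Then restricting $\sigma_t$ to $X$ and any $t'$ further vertices gives $\sigma_{t'}$ after increasing renaming.

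Now let $W\subseteq X\cup[n]$ with $|W|\leq s$, and put $t=|W\setminus X|$. Obtain $\tau_W$ from $\sigma_t$ by renaming $[t]$ increasingly to $W\setminus X$ and restricting to $W$. This defines an atlas of $K_{m,n}$, and \Cref{lm:atlas} applies.
\end{proof}

\subsection{Proof of \Cref{lm:certificate}}
\label{sec:proof}

\lmcertificate*

Let $H$ be the \emph{planarization} of $\Gamma_S$. This is the multigraph on $N$ whose edges, called \emph{segments}, are the parts of the edges of $G$ between consecutive nodes. Let $C$ be the vector space with the segments as a basis. Let $\partial\colon C\to\F^N$ be the boundary map and $Z=\ker\partial$ the cycle space. Since $R(S)$ deformation retracts onto $H$, we have $H_1(R(S))=Z$. We regard each prefix as the sum of its segments.

\begin{claim}
\label{cl:basis}
The prefixes form a basis of $C$.
\end{claim}
\begin{claimproof}
Each segment lies on exactly one edge of $G$. If $e$ has the segments $\ell_1,\dots,\ell_j$ in this order, then its prefixes are the sums $\ell_1+\dots+\ell_i$ for $i\in[j]$. These form a basis of the span of $\ell_1,\dots,\ell_j$.
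\end{claimproof}

Extend $\beta_S$ to a bilinear form $\beta$ on $C$.

\begin{claim}
\label{cl:form}
The restriction of $\beta$ to $Z\times Z$ is the intersection form of $R(S)$.
\end{claim}
\begin{claimproof}
For $z\in C$, let $z'$ be the corresponding set of segments of $\Gamma'_S$. No point of $\Gamma_S\cap\Gamma'_S$ is a node or a shifted node, so the parity of $|x\cap z'|$ is bilinear in $x,z\in C$. It agrees with $\beta$ on prefixes, and hence everywhere by \Cref{cl:basis}.

Each node lies in the same disk or rectangle as its shifted copy. Each segment runs through the same disks, rectangles and band pieces as its shifted copy. The straight-line homotopy in these convex cells thus moves $\Gamma_S$ to $\Gamma'_S$, so $z$ and $z'$ are homologous for every $z\in Z$. For $x,z\in Z$, the cycles $x$ and $z'$ meet only in proper crossings in the interior of $R(S)$. The parity of $|x\cap z'|$ is therefore the intersection number of $x$ and $z$.
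\end{claimproof}

\begin{proof}[Proof of \Cref{lm:certificate}]
Suppose that $(h,a,b)$ is a $\Sigma$-certificate. By \Cref{cl:basis}, we can extend $h$ linearly to $C$, and $a$ and $b$ bilinearly to $\F^N\times C$. Equation~\eqref{eq:certificate} then states that
\begin{equation}
\label{eq:bilinear}
\beta(x,z)=Q_\Sigma\bigl(h(x),h(z)\bigr)+a(\partial x,z)+b(\partial z,x)
\end{equation}
for all prefixes $x$ and $z$. Both sides are bilinear, so \eqref{eq:bilinear} holds for all $x,z\in C$. For $x,z\in Z$, the last two terms vanish. By \Cref{cl:form}, the restriction of $h$ to $Z$ preserves intersection numbers. Hence $R(S)$ embeds in $\Sigma$ by \Cref{lm:surface}.

Conversely, suppose that $R(S)$ embeds in $\Sigma$. Take the map $h\colon Z\to H_1(\Sigma)$ from \Cref{lm:surface} and extend it linearly to $C$ in any way. By \Cref{cl:form}, the bilinear form
\[
\delta(x,z)=\beta(x,z)+Q_\Sigma\bigl(h(x),h(z)\bigr)
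\]
vanishes on $Z\times Z$. Choose a root in every component of $H$. For a node $y$, let $T(y)\in C$ be a path from $y$ to the root of its component, and extend $T$ linearly to $\F^N$.

Let $x\in C$. The set $\partial x$ has an even number of nodes in each component, so the roots cancel and $\partial T\partial x=\partial x$. Thus $x+T\partial x\in Z$. For all $x,z\in C$, we obtain $\delta(x+T\partial x,\,z+T\partial z)=0$, which expands to
\[
\delta(x,z)=\delta(T\partial x,\,z)+\delta(x+T\partial x,\,T\partial z).
\]
For a node $y$ and a prefix $\pi$, define
\[
a(y,\pi)=\delta\bigl(T(y),\pi\bigr)\qquad\text{and}\qquad b(y,\pi)=\delta\bigl(\pi+T\partial\pi,\,T(y)\bigr).
\]
With these maps, the expanded identity is exactly~\eqref{eq:bilinear}. Hence $(h,a,b)$ is a $\Sigma$-certificate.
\end{proof}

\section{String Graphs of Bounded Shrub-Depth}
\label{sec:strings}

We now derive \Cref{thm:strings}. Formally, $G$ is a \emph{$c$-string graph in $\Sigma$} if a matching with one edge $e_v$ for each $v\in V(G)$ has a $c$-bounded drawing in $\Sigma$ in which $e_u$ and $e_v$ cross exactly if $uv\in E(G)$.

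\begin{definition}[Tree-model~\cite{GHNOO19}]
A \emph{tree-model} of $G$ of depth $d$ with $m$ labels is a rooted tree whose leaves are the vertices of $G$ and all have distance $d$ from the root. Each leaf has a label in $[m]$. The tree-model includes a rule that determines whether two leaves are adjacent in $G$ from their labels and their distance in the tree.
\end{definition}

A class has bounded \emph{shrub-depth} if its graphs have tree-models with bounded $d$ and $m$. To pass between a graph, its matching and its tree-model, we use a routine closure property of \SNP.

An \emph{existential interpretation} builds a structure $\mathfrak B$ from a structure $\mathfrak A$ as follows. The universe of $\mathfrak B$ is $D\times[t]$, where $t$ is a constant and $D$ is a unary relation of $\mathfrak A$ or its whole universe. For every $r$-ary relation $E$ of $\mathfrak B$ and every $\bar\imath\in[t]^r$, there are existential formulas $\alpha^+_{E,\bar\imath}$ and $\alpha^-_{E,\bar\imath}$ over $\mathfrak A$. For $x_1,\dots,x_r\in D$, the first holds exactly if $((x_1,i_1),\dots,(x_r,i_r))\in E$, and the second holds exactly otherwise.

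\begin{lemma}[\app]
\label{lm:interpretation}
Given an existential interpretation and an \SNP\ sentence $\varphi$, one can compute an \SNP\ sentence $\varphi'$ such that $\mathfrak A\models\varphi'$ if and only if $\mathfrak B\models\varphi$, whenever the interpretation builds $\mathfrak B$ from $\mathfrak A$.
\end{lemma}

\thmstrings*
\begin{proof}
Let $G^*$ be the annotated graph on $V(G)\times[2]$ defined as follows. Its edges are $e_v=\{(v,1),(v,2)\}$ for $v\in V(G)$. Its annotation relates $(u,1)$ and $(v,1)$ whenever $uv\in E(G)$. Let $\PP$ be the local property with crossing bound $c$ and $p=4$ which requires that two edges cross exactly if the annotation relates two of their ends. Then $G$ is a $c$-string graph in $\Sigma$ if and only if $G^*$ has a $\PP$-drawing in $\Sigma$.

The relations of $G^*$ are defined by quantifier-free formulas over $G$. By \Cref{thm:snp} and \Cref{lm:interpretation}, we can thus compute an \SNP\ sentence $\varphi$ that defines the $c$-string graphs in $\Sigma$. \Cref{thm:meta} gives the algorithm for treedepth.

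Now let a tree-model be given. View it as a structure $\mathfrak A$ with the parent relation, a unary relation for the leaves, and one unary relation per label. Its Gaifman graph is the tree itself, so $\td(\mathfrak A)\leq d+1$, and it has at most $dn+1$ elements. Two leaves $u_0$ and $v_0$ have distance $2j>0$ exactly if there are chains of successive parents $u_1,\dots,u_j$ and $v_1,\dots,v_j$ with $u_j=v_j$ and $u_{j-1}\neq v_{j-1}$. This is an existential condition. Taking disjunctions over labels and distances, we obtain existential formulas for both adjacency and non-adjacency in $G$. So $G$ is built from $\mathfrak A$ by an existential interpretation whose size is bounded by a computable function of $d+m$. We apply \Cref{lm:interpretation} to $\varphi$ and then \Cref{thm:meta} to $\mathfrak A$.
\end{proof}

\section{Concluding Remarks}

Our results show that bounded treedepth suffices to recognize every class defined by a local property of drawings. Treedepth cannot be replaced by pathwidth unless $\textsf{P}=\NP$, as $1$-planarity shows~\cite{GKO25}. The function $f$ is inherited from \Cref{thm:meta} and is computable, but we give no closed-form bound for it. It would be interesting to find moderate bounds for individual classes.

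The bound on the number of crossings between two edges is essential to our proof, because it lets us name each crossing by four vertices and an index. Our theorems therefore do not cover unrestricted non-simple quasi-planar drawings or general string graphs. The latter may require exponentially many crossings~\cite{KM91}. We leave open whether these two classes can be recognized in fixed-parameter time with respect to treedepth.

\begin{thebibliography}{99}

\bibitem{ABKS20} P.~Angelini, M.~A. Bekos, M.~Kaufmann, and T.~Schneck. Efficient generation of different topological representations of graphs beyond-planarity. \emph{J. Graph Algorithms Appl.}, 24(4), 2020.

\bibitem{Bae18} S.~W. Bae, J.-F. Baffier, J.~Chun, P.~Eades, K.~Eickmeyer, L.~Grilli, S.-H. Hong, M.~Korman, F.~Montecchiani, I.~Rutter, and C.~D. T\'oth. Gap-planar graphs. \emph{Theor. Comput. Sci.}, 745, 2018.

\bibitem{BCE18} M.~J. Bannister, S.~Cabello, and D.~Eppstein. Parameterized complexity of 1-planarity. \emph{J. Graph Algorithms Appl.}, 22(1), 2018.

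\bibitem{Binucci15} C.~Binucci, E.~Di~Giacomo, W.~Didimo, F.~Montecchiani, M.~Patrignani, A.~Symvonis, and I.~G. Tollis. Fan-planarity: Properties and complexity. \emph{Theor. Comput. Sci.}, 589, 2015.

\bibitem{CH24} \'E.~Colin de Verdi\`ere and P.~Hlin\v{e}n\'y. A unified FPT framework for crossing number problems. arXiv:2410.00206, 2024.

\bibitem{DFFGPR26} T.~Depian, S.~D. Fink, A.~Firbas, R.~Ganian, M.~Pfretzschner, and I.~Rutter. Ramsey meets simultaneous planarity: Vertex integrity and pathwidth. arXiv:2610.16392, 2026.

\bibitem{DFGS25} T.~Depian, S.~D. Fink, R.~Ganian, and V.~Surianarayanan. Linear layouts revisited: Stacks, queues, and exact algorithms. In \emph{Proc. ESA}, 2025.

\bibitem{DGGGW26} T.~Depian, R.~Ganian, J.~Greilhuber, M.~Gr\"undel, and S.~Wietheger. A uniform algorithm for Strict NP on bounded-treedepth graphs. arXiv:2610.06561, 2026.

\bibitem{DLM19} W.~Didimo, G.~Liotta, and F.~Montecchiani. A survey on graph drawing beyond planarity. \emph{ACM Comput. Surv.}, 52(1), 2019.

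\bibitem{Firbas26} A.~Firbas. The parameterized complexity of geometric 1-planarity. arXiv:2602.09978, 2026.

\bibitem{FK19} R.~Fulek and J.~Kyn\v{c}l. $\mathbb Z_2$-genus of graphs and minimum rank of partial symmetric matrices. In \emph{Proc. SoCG}, 2019.

\bibitem{GHNOO19} R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, and P.~Ossona de Mendez. Shrub-depth: Capturing height of dense graphs. \emph{Log. Methods Comput. Sci.}, 15(1), 2019.

\bibitem{GKO25} T.~Gima, Y.~Kobayashi, and Y.~Okada. Structural parameterizations of $k$-planarity. In \emph{Proc. GD}, 2025.

\bibitem{KU22} M.~Kaufmann and T.~Ueckerdt. The density of fan-planar graphs. \emph{Electron. J. Comb.}, 29(1), 2022.

\bibitem{Kratochvil94} J.~Kratochv\'{\i}l. A special planar satisfiability problem and a consequence of its NP-completeness. \emph{Discrete Appl. Math.}, 52, 1994.

\bibitem{KM91} J.~Kratochv\'{\i}l and J.~Matou\v{s}ek. String graphs requiring exponential representations. \emph{J. Comb. Theory B}, 53, 1991.

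\bibitem{Kyncl20} J.~Kyn\v{c}l. Simple realizability of complete abstract topological graphs simplified. \emph{Discrete Comput. Geom.}, 64, 2020.

\bibitem{Mohar89} B.~Mohar. An obstruction to embedding graphs in surfaces. \emph{Discrete Math.}, 78, 1989.

\bibitem{MR24} M.~M\"unch and I.~Rutter. Parameterized algorithms for beyond-planar crossing numbers. In \emph{Proc. GD}, 2024.

\bibitem{Okada26} Y.~Okada. Min-1-planarity is NP-hard. arXiv:2605.14834, 2026.

\bibitem{Ramsey30} F.~P. Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.}, 30, 1930.

\bibitem{Schaefer13} M.~Schaefer. Toward a theory of planarity: Hanani--Tutte and planarity variants. \emph{J. Graph Algorithms Appl.}, 17(4), 2013.

\bibitem{Tutte70} W.~T. Tutte. Toward a theory of crossing numbers. \emph{J. Comb. Theory}, 8, 1970.

\bibitem{Zehavi22} M.~Zehavi. Parameterized analysis and crossing minimization problems. \emph{Comput. Sci. Rev.}, 45, 2022.

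\end{thebibliography}

\appendix

\section{Omitted Proofs from \Cref{sec:prelims}}

\begin{proof}[Proof of \Cref{lm:surface}]
If $R$ embeds in $\Sigma$, then the embedding induces a map on homology that preserves intersection numbers.

Conversely, let $h$ be such a map. Every component of $R$ has non-empty boundary. Cap each boundary circle with a disk, and form the connected sum of the resulting closed surfaces inside these caps. This gives a closed connected surface $\widehat R\supseteq R$ such that $\widehat R\setminus R$ contains a disk. The map $H_1(R)\to H_1(\widehat R)$ is surjective and preserves intersection numbers. Choose a subspace $U\subseteq H_1(R)$ that is mapped isomorphically onto $H_1(\widehat R)$. The intersection form of a closed surface is non-degenerate, so the form on $U$ is non-degenerate. Hence $h$ is injective on $U$, and
\[
H_1(\Sigma)=h(U)\oplus h(U)^\perp
\]
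is an orthogonal decomposition into non-degenerate subspaces.

A non-degenerate symmetric bilinear form over $\F$ is determined up to isomorphism by its dimension and by whether it is alternating. Alternating forms occur only in even dimension. By the classification of surfaces, each non-degenerate symmetric form is therefore the intersection form of exactly one closed connected surface, up to homeomorphism. Let $\Sigma'$ be the surface that corresponds to $h(U)^\perp$. The connected sum $\widehat R\mathbin{\#}\Sigma'$ has the same intersection form as $\Sigma$ and is thus homeomorphic to $\Sigma$. Forming this sum at a disk outside $R$ gives an embedding of $R$ in $\Sigma$.
\end{proof}

\section{Omitted Proofs from \Cref{sec:strings}}

\begin{proof}[Proof of \Cref{lm:interpretation}]
Write $\varphi=\exists R_1\cdots\exists R_r\,\forall x_1\cdots\forall x_s\,\psi$. Consider a relation symbol $R$ of arity $j$ in $\varphi$, whether it is quantified or belongs to $\mathfrak B$. For every $\bar\imath\in[t]^j$, the sentence $\varphi'$ existentially quantifies a $j$-ary relation $R_{\bar\imath}$. The intended meaning of $R_{\bar\imath}(x_1,\dots,x_j)$ is $R((x_1,i_1),\dots,(x_j,i_j))$.

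For each relation $E$ of $\mathfrak B$ and each $\bar\imath$, we require for all tuples $\bar x$ over $D$ that
\[
\alpha^+_{E,\bar\imath}(\bar x)\to E_{\bar\imath}(\bar x)
\qquad\text{and}\qquad
\alpha^-_{E,\bar\imath}(\bar x)\to\neg E_{\bar\imath}(\bar x).
\]
These conditions are universal, since their premises are existential. They force $E_{\bar\imath}$ to have its intended meaning on $D$.

Finally, for every $\bar\imath\in[t]^s$, we require $\psi_{\bar\imath}(\bar x)$ for all $\bar x\in D^s$. The formula $\psi_{\bar\imath}$ arises from $\psi$ by giving each relational atom the indices of its variables, and by replacing each atom $x_j=x_l$ with $i_j\neq i_l$ by false. Choices of the new relations on $D$ that meet all requirements correspond exactly to choices of $R_1,\dots,R_r$ on $D\times[t]$ that satisfy $\forall x_1\cdots\forall x_s\,\psi$ in $\mathfrak B$.
\end{proof}

\end{document}
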